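\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition}{Definition}

\title{The (B) property for moving convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all families $(K_t)$ of centrally-symmetric convex bodies for which $t\mapsto |M\cap(K_t\times Q_t)|$ is log-concave for every symmetric convex body $M$ and every box $Q_t$ with exponentially varying sides. They are exactly the families that satisfy a Riesz--Thorin inequality with real scalars. For smooth bodies this means that the support functions are log-concave in $t$, which is a converse to the logarithmic Brunn--Minkowski theorem. The only linear flows that qualify are dilations of direct summands. Consequently the strong (B) property fails for unconditional measures in $\RR^3$, and boxes are the only bodies all of whose powers have it.
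\end{abstract}

\maketitle

\section{Introduction}

The (B) conjecture goes back to a question of Banaszczyk \cite{latala}. It asserts that $t\mapsto\mu(e^tK)$ is log-concave when $\mu$ is an even log-concave measure and $K$ is a symmetric convex set. Cordero-Erausquin, Fradelizi and Maurey \cite{cfm} proved it for the Gaussian measure, and also when $\mu$ and $K$ are both unconditional. In both cases they obtained the \emph{strong} (B) property: the function
\begin{equation}\label{eq:strong}
(t_1,\dots,t_m)\mapsto\mu\big(\operatorname{diag}(e^{t_1},\dots,e^{t_m})K\big)
\end{equation}
is log-concave. Livne Bar-on \cite{lb} proved the conjecture for uniform measures in the plane, and asked for which sets and measures the inequality holds.

Saroglou \cite{sar1,sar2} showed that the (B) conjecture follows from the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{blyz}, and that the latter is equivalent to the strong (B) property of cubes. That conjecture was settled recently in the preprint \cite{oai}. We use it in the following form, which is equivalent to it by \cite{blyz} and is also contained in \cite[Theorem 1.2]{lsx}. Here and below, a \emph{body} is a centrally-symmetric compact convex set with non-empty interior.

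\begin{theorem}[\cite{oai,lsx}]\label{thm:logm}
Let $K,L\subset\RR^m$ be bodies, and let $\overline V_L$ be the cone-volume probability measure of $L$. Then
$$\frac1m\log\frac{|K|}{|L|}\le\int_{S^{m-1}}\log\frac{h_K}{h_L}\,d\overline V_L .$$
\end{theorem}

Thus dilations have the (B) property, and so do diagonal motions of a cube. Diagonal motions of a Euclidean ball have it as well \cite{cer2}. For general symmetric bodies and measures the strong (B) property is false \cite{nt,cer1}, but the known counterexamples are not unconditional. This leaves open which motions of a body have the (B) property. We answer this completely, under the requirement that the property survive multiplication by intervals.

A \emph{family} is a collection $(K_t)_{t\in I}$ of bodies in $\RR^m$, indexed by an open interval. No continuity is assumed. For $a\in\RR^k$ put $Q^a_t=\prod_{i=1}^k[-e^{a_it},e^{a_it}]$.

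\begin{definition}
We call $(K_t)$ a \emph{(B)-family} if
$$t\mapsto|M\cap(K_t\times Q^a_t)|$$
is log-concave for all $k\ge0$, all $a\in\RR^k$ and all bodies $M\subset\RR^{m+k}$. We say that $(K_t)$ has \emph{property $R$} if
\begin{equation}\label{eq:R}
\Phi(t)=\max_{\sigma_i=\pm1}\Big\|\sum_{i=1}^k\sigma_ie^{a_it}b_i\Big\|_{K_t}
\end{equation}
is log-convex for all $k\ge1$, all $a\in\RR^k$ and all $b_1,\dots,b_k\in\RR^m$.
\end{definition}

The number $\Phi(t)$ is the norm of an operator from $\ell_\infty^k$ to $(\RR^m,\|\cdot\|_{K_t})$. So property $R$ is the conclusion of the Riesz--Thorin--Stein interpolation theorem, for real scalars. Our main result is the following.

\begin{theorem}\label{thm:main}
A family is a (B)-family if and only if it has property $R$.
\end{theorem}

Property $R$ is preserved by products. Hence it describes the largest class of families that has the (B) property, is closed under products, and contains the intervals $e^{at}[-1,1]$. Over the complex numbers, interpolation is known to produce log-concave volumes \cite{ce,rotem}. Theorem~\ref{thm:main} is a real counterpart of this principle, together with its converse.

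The criterion can be made explicit in two important cases. The first shows that the hypothesis in the logarithmic Brunn--Minkowski theorem cannot be weakened.

\begin{theorem}\label{thm:smooth}
Suppose that every $K_t$ has a $C^1$ boundary. Then $(K_t)$ is a (B)-family if and only if $t\mapsto h_{K_t}(u)$ is log-concave for every $u\ne0$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $K\subset\RR^m$ be a body and let $A$ be any real $m\times m$ matrix. Then $(e^{tA}K)_{t\in\RR}$ is a (B)-family if and only if $K=K_1+\dots+K_r$, where the $K_j$ are bodies in complementary subspaces and $e^{tA}K_j=e^{a_jt}K_j$ for some real numbers $a_j$.
\end{theorem}

Say that a body $L$ has the strong (B) property if \eqref{eq:strong} is log-concave for the uniform measure on $L$ and every body $K$. Equivalently, $|M\cap\operatorname{diag}(e^{t_1},\dots,e^{t_m})L|$ is log-concave for every body $M$.

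\begin{corollary}\label{cor:box}
For a body $L\subset\RR^m$ the following are equivalent.
\begin{enumerate}
\item $L\times[-1,1]^2$ has the strong (B) property.
\item $L\times L\times L$ has the strong (B) property.
\item $L$ is a box with edges parallel to the axes.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:logm} is used only to prove that property $R$ is sufficient. All the necessary conditions and counterexamples are independent of it.

\subsection*{Examples and open questions}

Suppose $K_t=\bigcap_u\{x:|\langle x,u\rangle|\le\omega_u(t)\}$, where each $\omega_u$ is positive and log-concave. Then $(K_t)$ has property $R$, since
\begin{equation}\label{eq:slabs}
\Phi(t)=\sup_u\frac{\sum_ie^{a_it}|\langle b_i,u\rangle|}{\omega_u(t)} .
\end{equation}
This covers dilations, logarithmic combinations and boxes. The support function of a moving box need not be log-concave in $t$, so smoothness cannot be dropped from Theorem~\ref{thm:smooth}.

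\emph{The unconditional body $\{|x_1|+|x_2|\le1,\ |x_3|\le1\}$ does not have the strong (B) property.} To see this, take
$$K_t=\Big\{x\in\RR^2:\frac{|x_1|}{2(17/20)^t}+\frac{|x_2|}{2(17/10)^t}\le1\Big\},\qquad b_0=(1,-1),\quad b_1=(1,1).$$
For $t=0,1,2$ the quantity $\max_\pm\|b_0\pm2^{-t}b_1\|_{K_t}$ equals $1$, $\frac{35}{34}$ and $\frac{575}{578}$. By Lemma~\ref{lem:zonotope} below, $t\mapsto|M\cap(K_t\times[-2^{-t},2^{-t}])|$ fails to be log-concave for some body $M\subset\RR^3$. The example is modelled on the classical failure of the Riesz--Thorin theorem over the reals. It shows that in the unconditional strong (B) theorem of \cite{cfm}, both the set and the measure have to be unconditional.

Theorem~\ref{thm:main} also applies to measures. Let $d\mu=e^{-V}dx$, and suppose that the sets $L_s=\{V\le s\}$, $s>\inf V$, form a (B)-family. If $(K_t)$ is another (B)-family, then $(s,t)\mapsto|K_t\cap L_s|$ is log-concave along every line. By Pr\'ekopa's theorem,
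$$\mu(K_t)=\int_{\inf V}^\infty|K_t\cap L_s|\,e^{-s}\,ds$$
is log-concave; compare \cite{sar2}. By \eqref{eq:slabs} this includes all even log-concave probability densities. It also includes the quasi-concave densities $e^{-w(\|x\|)}$, for any norm and any increasing unbounded $w$ such that $w(e^t)$ is convex.

We do not characterize the families that have the (B) property in their own space, that is, for $k=0$ only. That class is strictly larger, since it contains the diagonal motions of a ball. In particular, we do not know whether every unconditional body in the plane has the strong (B) property. We also do not know whether a bounded $k$ suffices in the definition of a (B)-family.

\subsection*{Notation}

Volume is denoted by $|\cdot|$, as is the Euclidean norm, whose unit ball is $B_2^m$. The norm with unit ball $K$ is $\|\cdot\|_K$, and $h_K$ is the support function. For a family we write $N(t,x)=\|x\|_{K_t}$. A dot is the derivative in $t$ and $\nabla$ is the gradient in $x$. For $v\in\RR^m$, we write $\partial_v^2N$ for the second derivative of $N$ in the direction $(1,v)\in\RR\times\RR^m$. If $L$ is smooth, $\overline V_L$ is the image of the probability measure proportional to $\|x\|_L^{-m}dx$ on $S^{m-1}$ under the map that sends $x$ to the outer unit normal at $x/\|x\|_L$.

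\section{Main result}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:smooth}.

\begin{theorem*}
A family $(K_t)$ is a (B)-family if and only if all the functions \eqref{eq:R} are log-convex.
\end{theorem*}

A supremum of log-convex functions is log-convex. Therefore property $R$ is preserved by products, and by arbitrary intersections that are again families. It is also preserved by invertible linear maps, by affine changes of $t$, and by multiplication of $K_t$ by $e^{ct}$. By \eqref{eq:slabs} it holds for constant families and for $(Q^a_t)$. So if $(K_t)$ has property $R$, then so does $M\cap(K_t\times Q_t^a)$. For the sufficiency it is thus enough to prove:
\begin{equation}\label{eq:goal}
\text{if $(K_t)$ has property $R$, then $t\mapsto|K_t|$ is log-concave.}
\end{equation}
We begin with the necessity.

\subsection*{Reduction to zonotopes}

\begin{lemma}\label{lem:zonotope}
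Fix $a\in\RR^k$, and suppose that $t\mapsto|M\cap(K_t\times Q^a_t)|$ is log-concave for every body $M\subset\RR^{m+k}$. Let $b_0,\dots,b_k\in\RR^m$ and
$$Z_t=[-b_0,b_0]+\sum_{i=1}^ke^{a_it}[-b_i,b_i].$$
If $Z_t\subset K_t$ for $t=t_0$ and $t=t_1$, then $Z_t\subset K_t$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1$, and choose $\delta>0$ with $\delta B_2^m\subset(1-\theta)(K_{t_0}\cap K_{t_1})$. Put $P=\theta[-b_0,b_0]+\delta B_2^m$ and $Ty=\theta\sum_{i\ge1}y_ib_i$. Let $Q$ be a symmetric cube containing $Q_t^a$ for all $t\in[t_0,t_1]$, and let
$$M=\{(x,y):y\in Q,\ x-Ty\in P\}.$$
For $t\in[t_0,t_1]$ we have
$$|M\cap(K_t\times Q^a_t)|=\int_{Q^a_t}|K_t\cap(Ty+P)|\,dy\le|P|\,|Q_t^a| .$$
Equality holds at $t_0$ and $t_1$. The left side is log-concave and the right side is log-affine, so equality holds on the whole interval. Hence $Ty+P\subset K_t$ for almost every $y\in Q^a_t$, and then for every such $y$, because $K_t$ is closed. This gives $\theta Z_t\subset K_t$. Now let $\theta\to1$.
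\end{proof}

Let $(K_t)$ be a (B)-family, let $\Phi\not\equiv0$ be as in \eqref{eq:R}, and let $t_0<t_1$. Multiplying all the $b_i$ by one constant and adding another constant to all the $a_i$ changes $\log\Phi$ by an arbitrary affine function. So we may assume $\Phi(t_0)=\Phi(t_1)=1$. Lemma~\ref{lem:zonotope} with $b_0=0$ then gives $\Phi\le1$ on $[t_0,t_1]$. This proves property $R$.

\subsection*{Deriving a differential inequality}

For the rest of this section $(K_t)$ has property $R$. The case $k=1$ shows that $\log N(\cdot,x)$ is convex for each $x\ne0$. Let $J\subset I$ be a compact interval. The slopes of $\log N(\cdot,x)$ on $J$ lie between the slopes of two fixed chords, one on each side of $J$, and these are bounded uniformly in $x$. Hence $N$ is locally Lipschitz, and there are $0<r\le1$ and $C$ such that
\begin{equation}\label{eq:bounds}
r|x|\le N\le|x|/r,\qquad|\nabla N|\le1/r,\qquad|\dot N|\le C|x|
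\end{equation}
for $t\in J$, wherever the derivatives exist.

\begin{lemma}\label{lem:semi}
Each point of $I\times(\RR^m\setminus\{0\})$ has a neighbourhood on which $N(t,x)+C'|x|^2$ is convex for some $C'$.
\end{lemma}

\begin{proof}
Put $\Lambda=4/r^2$. We claim that if $t\pm s\in J$, $x\ne0$ and $|y|\le|x|/\Lambda^2$, then
\begin{equation}\label{eq:mid}
\frac{N(t+s,x+y)+N(t-s,x-y)}2\ge N(t,x)\Big(1-\frac{\Lambda^2|y|^2}{|x|^2}\Big).
\end{equation}
Since $N$ is continuous, this implies the lemma.

If $s=0$ or $y=0$, then \eqref{eq:mid} follows from convexity in one variable. Otherwise define $\alpha>0$ by $\tanh\alpha=\Lambda|y|/|x|$, and put
$$b_\pm=\frac12\Big(\frac{x}{\cosh\alpha}\pm\frac{y}{\sinh\alpha}\Big).$$
By property $R$, the function
$$\Psi(\tau)=\max_\pm N\big(t+\tau s,\ e^{\alpha\tau}b_+\pm e^{-\alpha\tau}b_-\big)$$
is convex on $[-1,1]$. At $\tau=\pm1$ the sum of the two vectors is $x\pm y$, and its norm is at least $r|x|/2$. Their difference is $\pm x\tanh\alpha+y\coth\alpha$. Its Euclidean length is at most $2|x|/\Lambda$, so its norm is at most $r|x|/2$. Thus $\Psi(\pm1)=N(t\pm s,x\pm y)$. On the other hand,
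$$\Psi(0)\ge N(t,x)/\cosh\alpha\ge N(t,x)(1-\tanh^2\alpha).\qedhere$$
\end{proof}

The next lemma is the heart of the proof. A vertex of a zonotope inscribed in $K_t$ can be given any tangential velocity, at the price of an arbitrarily small acceleration. The construction uses generators at many scales.

\begin{lemma}\label{lem:key}
Suppose that $N$ has a second-order Taylor expansion at $(t,x)$, where $x\ne0$. Then at this point, for every $v\in\RR^m$,
\begin{equation}\label{eq:key}
\partial_v^2N\ge\frac{\dot N^2}{N}+2\langle W,v\rangle,\qquad\text{where }W=\frac{\dot N\,\nabla N}{N}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t=0$ and $N(0,x)=1$, so that $\langle\nabla N,x\rangle=1$.

First let $\langle\nabla N,v\rangle=0$. The Taylor expansion and the linear growth of the norm give a constant $C_0$ with $N(0,x+sv)\le1+C_0s^2$ for all $s\in\RR$. Choose $\kappa>0$ with $2C_0\kappa^2<1$ and $\kappa N(0,v)<\frac12$. Then
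\begin{equation}\label{eq:inside}
N(0,\alpha x+\beta v)<1\qquad\text{whenever }|\alpha|<1\text{ and }|\beta|\le\kappa\sqrt{1-|\alpha|}.
\end{equation}
Indeed, the left side is at most $|\alpha|+2C_0\beta^2$ if $|\alpha|\ge\frac12$, and at most $\frac12+\kappa N(0,v)$ otherwise.

Fix $n\ge1$. We use $2n+1$ generators $b_i=p_ix+q_iv$, $-n\le i\le n$. For $1\le j\le n$ let
$$p_{\pm j}=4^{-j},\qquad q_{\pm j}=\pm\frac{\kappa}{4}\,2^{-j},\qquad a_{\pm j}=\pm\frac{2}{\kappa n}\,2^j ,$$
and let $q_0=a_0=0$ and $p_0=1-2\sum_{j=1}^n4^{-j}>0$. Then
\begin{gather*}
\sum p_i=1,\qquad\sum a_ip_i=0,\qquad\sum a_i^2p_i=\frac{8}{\kappa^2n},\\
\sum q_i=0,\qquad\sum a_iq_i=1,\qquad\sum a_i^2q_i=0 .
\end{gather*}
Therefore
$$x(t):=\sum_ie^{a_it}b_i=x+tv+\frac{4t^2}{\kappa^2n}\,x+O(t^3).$$

For a set $S$ of indices write $p(S)=\sum_{i\in S}p_i$ and $q(S)=\sum_{i\in S}q_i$. If $S\subset\{0\}$, then $q(S)=0$. Otherwise let $j$ be the least non-zero value of $|i|$ on $S$. Then $|q(S)|\le\frac\kappa2\,2^{-j}$ and $p(S)\ge4^{-j}$. In all cases
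$$|q(S)|\le\frac\kappa2\sqrt{p(S)} .$$
Suppose that $S$ is non-empty and proper. Changing the signs of the generators in $S$ turns $x=\sum b_i$ into $\alpha x+\beta v$, where
$$1-|\alpha|=2\min\{p(S),p(S^c)\}>0,\qquad|\beta|=2|q(S)|=2|q(S^c)| .$$
By \eqref{eq:inside} this point has norm less than $1$.

Since $N$ is continuous, the maximum in \eqref{eq:R} is attained at $\pm x(t)$ for all small $t$. Hence
$$\log\Phi(t)=\log N(t,x(t))=\dot N\,t+\Big(\partial_v^2N-\dot N^2+\frac{8}{\kappa^2n}\Big)\frac{t^2}2+o(t^2).$$
As $\log\Phi$ is convex, the bracket is non-negative. Letting $n\to\infty$ gives \eqref{eq:key}.

A general $v$ has the form $v_0+cx$, with $c=\langle\nabla N,v\rangle$ and $\langle\nabla N,v_0\rangle=0$. By homogeneity,
$$N(s,x+sv)=(1+cs)\,N\Big(s,\ x+\frac{s}{1+cs}v_0\Big).$$
Comparing the terms of second order gives $\partial_v^2N=\partial_{v_0}^2N+2c\dot N$, and \eqref{eq:key} follows.
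\end{proof}

The Hessian of a convex function is a measure with values in the non-negative matrices. By Aleksandrov's theorem, the density of its absolutely continuous part gives the second-order Taylor expansion almost everywhere \cite[Chapter 6]{eg}. So Lemmas~\ref{lem:semi} and~\ref{lem:key} show that, for each fixed $v$, inequality \eqref{eq:key} holds in the sense of distributions on $I\times(\RR^m\setminus\{0\})$.

\subsection*{Reduction to smooth families}

Smoothing does not preserve \eqref{eq:key}, so we keep track of the error. Fix a compact interval $J\subset I$. Below, $C$ and $c$ are positive constants that depend only on $m$ and on the bounds \eqref{eq:bounds} on a slightly larger interval.

Let $\rho_\eps$ be a smooth probability density on $\RR\times SO(m)$, supported within distance $\eps$ of the identity. For $\omega=(s,g)$ put $N^\omega(t,x)=N(t+s,gx)$, and define
$$N_\eps=\int N^\omega\rho_\eps(\omega)\,d\omega,\qquad W_\eps=\int\frac{\dot N^\omega\,\nabla N^\omega}{N^\omega}\,\rho_\eps(\omega)\,d\omega .$$
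These are convolutions over the group. They are smooth for $x\ne0$, and $N_\eps(t,\cdot)$ is a norm. Each $N^\omega$ satisfies \eqref{eq:key} as a distribution. By the Cauchy--Schwarz inequality, the average of $(\dot N^\omega)^2/N^\omega$ is at least $\dot N_\eps^2/N_\eps$. Therefore
\begin{equation}\label{eq:avg}
\partial_v^2N_\eps\ge\frac{\dot N_\eps^2}{N_\eps}+2\langle W_\eps,v\rangle
\end{equation}
at every point and for every $v$.

For $0<\delta\le1$ let $F=N_\eps+\delta|x|$, and let $L_t$ be the unit ball of $F(t,\cdot)$. The bodies $L_t$ are smooth and have positive curvature. They converge to $K_t$, uniformly for $t\in J$, as $\eps,\delta\to0$. On $J\times S^{m-1}$ define the error
$$E=W_\eps-\frac{\dot F\,\nabla F}{F}.$$

\begin{lemma}\label{lem:error}
We have $\limsup_{\eps\to0}\|E\|_{L^2(J\times S^{m-1})}\le C\delta$. If every $K_t$ has a $C^1$ boundary, the same holds for the supremum norm.
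\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $E$ differs by at most $C\delta$ from
$$E_0=W_\eps-\frac{\dot N_\eps\nabla N_\eps}{N_\eps}=\int\dot N^\omega\Big(\frac{\nabla N^\omega}{N^\omega}-\frac{\nabla N_\eps}{N_\eps}\Big)\rho_\eps(\omega)\,d\omega .$$
The functions $W_\eps,\dot N_\eps,\nabla N_\eps$ are uniformly bounded and converge in $L^2$ to $W,\dot N,\nabla N$. Also $N_\eps\to N$ uniformly. Hence $E_0\to0$ in $L^2$.

In the $C^1$ case, $\nabla N$ is jointly continuous for $x\neq0$, because locally uniform convergence of differentiable convex functions to a differentiable limit implies that of their gradients \cite[Theorem 25.7]{rock}. The bracket in the last integral then tends to zero uniformly, and so does $E_0$.
\end{proof}

\subsection*{Computation of the second derivative}

\begin{lemma}\label{lem:support}
Let $t\in J$ and $x\in S^{m-1}$, and let $u$ be the outer unit normal of $L_t$ at $x/F(t,x)$. Then, with $u$ held fixed,
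$$\frac{\partial^2}{\partial t^2}\log h_{L_t}(u)\le\frac C\delta\,|E(t,x)|^2 .$$
\end{lemma}

\begin{proof}
Let $v$ be orthogonal to $\nabla F(t,x)$. We have $\langle\nabla F,x\rangle=F\ge c$ and $|\nabla F|\le C$, so $|v|^2-\langle v,x\rangle^2\ge c|v|^2$. The left side here is the Hessian of the Euclidean norm at $x$. Moreover $\dot F=\dot N_\eps$, $F\ge N_\eps$ and $\langle W_\eps,v\rangle=\langle E,v\rangle$. Thus \eqref{eq:avg} gives
\begin{equation}\label{eq:almost}
F\,\partial_v^2\log F=\partial_v^2F-\frac{\dot F^2}{F}\ge2\langle E,v\rangle+c\delta|v|^2\ge-\frac{|E|^2}{c\delta}.
\end{equation}

Next, for every $s$,
$$-\log h_{L_s}(u)=\min\{\log F(s,y):\langle y,u\rangle=1\}.$$
Since the curvature is positive, the minimizer $y(s)$ is unique and smooth. At the minimizer $\nabla F$ is parallel to $u$, while $\dot y$ and $\ddot y$ are orthogonal to $u$. So the second derivative of the minimum at $s=t$ is $\partial^2_{\dot y}\log F(t,y(t))$. The point $y(t)$ is a positive multiple of $x$. By homogeneity, this second derivative equals $\partial_v^2\log F(t,x)$ with $v=\dot y/|y|$, and \eqref{eq:almost} applies.
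\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove \eqref{eq:goal}. Theorem~\ref{thm:logm} gives
$$\log|L_s|-\log|L_t|\le m\int\log\frac{h_{L_s}}{h_{L_t}}\,d\overline V_{L_t}.$$
Both sides are smooth in $s$ and vanish at $s=t$, so their second derivatives at $s=t$ satisfy the same inequality. By Lemma~\ref{lem:support} and the description of $\overline V_{L_t}$ in the introduction,
$$\frac{d^2}{dt^2}\log|L_t|\le\frac C\delta\int_{S^{m-1}}|E(t,x)|^2\,dx .$$
Let $0\le\chi\le1$ be smooth and supported in $J$. Then
$$\int\chi''(t)\log|L_t|\,dt\le\frac C\delta\,\|E\|_{L^2(J\times S^{m-1})}^2 .$$
Let $\eps\to0$ and then $\delta\to0$. By Lemma~\ref{lem:error} we obtain $\int\chi''(t)\log|K_t|\,dt\le0$. Since $J$ and $\chi$ are arbitrary, the continuous function $\log|K_t|$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
If the support functions are log-concave in $t$, then property $R$ holds by \eqref{eq:slabs}, and Theorem~\ref{thm:main} applies.

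Conversely, a (B)-family has property $R$. By Lemma~\ref{lem:support}, for every unit vector $u$ the second derivative of $\log h_{L_t}(u)$ on $J$ is at most $C\delta^{-1}\sup|E|^2$. Let $\eps\to0$ and then $\delta\to0$, and use the second part of Lemma~\ref{lem:error}. It follows that $\log h_{K_t}(u)$ is concave.
\end{proof}

\section{Linear flows}

We now turn to Theorem~\ref{thm:linear} and Corollary~\ref{cor:box}. The main step concerns bodies with a block-unconditional symmetry.

Let $\RR^m=E_1\oplus\dots\oplus E_r$, and let $S$ act on $E_j$ as multiplication by $a_j$, where $a_1,\dots,a_r$ are distinct real numbers. A \emph{sign map} is a linear map that acts as $\pm\mathrm{Id}$ on each $E_j$.

\begin{lemma}\label{lem:split}
Let $U$ be a body that is invariant under the sign maps. If $(e^{tS}U)$ has property $R$, then $U\supset\sum_j(U\cap E_j)$. If $r=2$ and $(a_1,a_2)=(1,-1)$, it is enough to assume that \eqref{eq:R} is log-convex for three generators with exponents $0,1,-1$.
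\end{lemma}

\begin{proof}
Let $x\in\partial U$ be a point where $\|\cdot\|_U$ is differentiable, and let the linear functional $\nu$ be its derivative there. We claim that $\nu$ is non-zero on only one of the $E_j$. This implies the lemma, because $U$ is the intersection of the half-spaces $\{\nu\le1\}$ over all such points.

Suppose instead that $\nu(e)=\nu(f)=1$ for some $e\in E_1$ and $f\in E_2$. After rescaling $t$ and multiplying the family by an exponential, we may assume $a_1=1$ and $a_2=-1$. Write $x=\sum x_j$ with $x_j\in E_j$. For $\eta>0$ take the generators
$$b_0=\eta(e+f),\qquad b_1=x_1-\tfrac\eta3f,\qquad b_2=x_2-\tfrac\eta3e,\qquad b_j=x_j\quad(j\ge3),$$
with exponents $a_0=0,a_1,\dots,a_r$.

Apply $e^{-tS}$ to $\sum_i\sigma_ie^{a_it}b_i$, and then apply the sign map given by $\sigma_1,\dots,\sigma_r$. The result is
$$x+\eta\Big[\sigma_0\big(\sigma_1e^{-t}e+\sigma_2e^tf\big)-\tfrac13\sigma_1\sigma_2\big(e^{-2t}e+e^{2t}f\big)\Big].$$
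Differentiability at $x$ now gives $\Phi(t)=1+\eta\psi(t)+o(\eta)$ for each $t$, where
$$\psi(t)=\max\Big\{2\cosh t-\tfrac23\cosh2t,\ \ 2|\sinh t|+\tfrac23\cosh2t\Big\}.$$
Since $\Phi$ is convex for every $\eta$, the limit $\psi$ is convex. But near $t=0$ the first entry of the maximum is the larger one, and its second derivative at $0$ is $2-\frac83<0$. This is a contradiction.
\end{proof}

We also need an elementary observation. For any body $K$,
\begin{equation}\label{eq:sum}
K\supset\sum_j(K\cap E_j)\quad\Longrightarrow\quad K=\sum_j(K\cap E_j).
\end{equation}
Indeed, let $z=\sum z_j\in K$ with $z_j\in E_j$, and fix $j$ with $z_j\ne0$. Put $w=z_j/\|z_j\|_K$, and choose a functional $\xi$ with $\xi(w)=1$ and $\xi\le1$ on $K$. For $i\ne j$ and $y\in K\cap E_i$ we have $w\pm y\in K$, so $\xi$ vanishes on $E_i$. Hence $\|z_j\|_K=\xi(z)\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
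If $K$ splits as stated, then $(e^{tA}K)$ is a linear image of a product of dilations. So it has property $R$, and it is a (B)-family by Theorem~\ref{thm:main}.

Conversely, suppose that $(e^{tA}K)$ is a (B)-family, so that it has property $R$. Let $a_1,\dots,a_r$ be the distinct real parts of the eigenvalues of $A$. Let $E_j$ be the corresponding real generalized eigenspaces, and define $S$ as above. For $0\ne x\in E_j$, the function
$$t\mapsto\log\|e^{-t(A-S)}x\|_K=\log N(t,x)+a_jt$$
is convex. It is bounded above by $C\log(2+|t|)$ on $\RR$, so it is constant. Thus $e^{t(A-S)}$ preserves $K_j:=K\cap E_j$, which means that $e^{tA}K_j=e^{a_jt}K_j$.

Let $\Gamma$ be the group generated by the maps $e^{t(A-S)}$ and the sign maps. It preserves each $K_j$, so it is bounded, and it commutes with $A$ and $S$. Hence $U=\bigcap_{g\in\Gamma}gK$ is a $\Gamma$-invariant body with $U\cap E_j=K_j$. The family
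$$e^{tS}U=\bigcap_{g\in\Gamma}g\,e^{tA}K$$
has property $R$. By Lemma~\ref{lem:split}, $K\supset U\supset\sum K_j$, and \eqref{eq:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
Boxes have the strong (B) property by \eqref{eq:slabs} and Theorem~\ref{thm:main}. So (3) implies (2).

The strong (B) property passes to sections by coordinate subspaces. To see this, take $M$ to be the product of a body in the subspace with a small ball in its orthogonal complement, divide by the volume of the ball, and let its radius tend to zero. Up to a diagonal map, $L\times[-1,1]^2$ is such a section of $L\times L\times L$. So (2) implies (1).

Assume (1), with $m\ge2$. Let $E_1$ be a coordinate axis, let $E_2=E_1^\perp$, and let $S=\mathrm{Id}\oplus(-\mathrm{Id})$. For all $c,c'\in\RR$, the family $K_t=e^{ct+c'}e^{tS}L$ satisfies the hypothesis of Lemma~\ref{lem:zonotope} with $a=(1,-1)$. Since $c$ and $c'$ are arbitrary, the function
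$$t\mapsto\max_{\sigma_i=\pm1}\big\|\sigma_0b_0+\sigma_1e^tb_1+\sigma_2e^{-t}b_2\big\|_{e^{tS}L}$$
is log-convex for all $b_0,b_1,b_2$. The same is then true with $L$ replaced by $SL$, and hence by $U=L\cap SL$.

The body $U$ is invariant under the sign maps, and $U\cap E_j=L\cap E_j$. The last sentence of Lemma~\ref{lem:split}, together with \eqref{eq:sum}, gives $L=(L\cap E_1)+(L\cap E_2)$. As this holds for every coordinate axis, $L$ is a box.
\end{proof}

\end{document}
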